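\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\SEP}{SEP}
\DeclareMathOperator{\STD}{STD}
\DeclareMathOperator{\Row}{Row}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}[1]{\mathcal{F}({#1})}
\newcommand{\norm}[1]{\left\|{#1}\right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\begin{document}

\title{Lipschitz-free subspaces of $\ell_1$ beyond trees}
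\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a proper metric space and $D\geq1$. We prove that $\F M$ embeds into $\ell_1$ with distortion at most $D+\eps$ for all $\eps>0$ exactly when $M$ is purely 1-unrectifiable and the free spaces over its finite subsets embed into $L_1$ with distortion at most $D$. For $D=1$ this holds for every complete $M$, with $\ell_1(\Gamma)$ as the target, and describes the negligible subsets of $\RR$-trees. We then show that the connection with trees is lost as soon as $D>1$. For every $\eps>0$ there is a countable compact space $M$ that does not embed stochastically into trees, and whose free space embeds into $\ell_1$ with distortion $1+\eps$ without being isomorphic to $\ell_1$.
\end{abstract}

\subjclass[2020]{Primary 46B03, 46B85; Secondary 46B20, 30L05}
\keywords{Lipschitz-free space, purely 1-unrectifiable space, random partition, $\RR$-tree, stochastic embedding}

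\maketitle

\section{Introduction}

This paper concerns the metric spaces whose Lipschitz-free space is isomorphic to a subspace of $\ell_1$. For a metric space $(M,d)$ with base point $0$, write $\Lip_0(M)$ for the real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. The \emph{Lipschitz-free space} $\F M$ is the closed span of the evaluations $\delta(x)$ in $\Lip_0(M)^*$; see \cite{Weaver}. We say that a Banach space \emph{$D$-embeds} into another if there is a linear map $S$ between them with $\norm z\leq\norm{Sz}\leq D\norm z$ for all $z$.

Godard \cite{Godard} proved that $\F M$ embeds isometrically into an $L_1$ space precisely when $M$ is a subset of an $\RR$-tree. Aliaga, Petitjean and Proch\'azka \cite[Theorem 1.2]{APP} found the counterpart for $\ell_1$. If $M$ is complete and separable, then $\F M$ $(1+\eps)$-embeds into $\ell_1$ for all $\eps>0$ precisely when $M$ is a \emph{negligible} subset of an $\RR$-tree, that is, one meeting every segment in a null set.

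Outside trees, the role of negligibility is played by \emph{pure 1-unrectifiability}, the absence of bi-Lipschitz copies of compact subsets of $\RR$ of positive measure \cite{AGPP}. Our first result removes separability from the theorem of \cite{APP}. It also extends that theorem to all distortions when $M$ is \emph{proper}, meaning that its closed balls are compact.

\begin{theorem}\label{t:distortion}
Let $M$ be a complete metric space and $D\geq1$. Assume that $M$ is proper or that $D=1$. Then the following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item for every $\eps>0$, $\F M$ $(D+\eps)$-embeds into some $\ell_1(\Gamma)$,
\item $M$ is purely 1-unrectifiable and $\F A$ $D$-embeds into $L_1$ for every finite $A\subset M$.
\end{enumerate}
\end{theorem}

Example \ref{ex:pairs} shows that properness cannot be omitted for any $D\in(1,2)$.

For $D=1$, condition (ii) says that $M$ is a negligible subset of a tree. One would like a description by trees for other distortions too, and there is a natural candidate. The \emph{stochastic tree distortion} $\STD(M)$ is the infimum of those $D$ for which every finite subset of $M$ has a random non-contracting map into $\RR$-trees that expands each distance by a factor of at most $D$ in expectation. By work of Charikar \cite{Charikar} and Indyk and Thaper \cite{IT}, it bounds the distortion of $\F M$ in $L_1$. This bound has the right order for Hamming cubes \cite{KN} and for planar grids, diamond graphs and Laakso graphs \cite{GO}. Moreover, Gartland \cite{Gartland} proved that $\F M$ is isomorphic to $\ell_1$ whenever $M$ is infinite, proper, purely 1-unrectifiable and stochastically embeddable into an $\RR$-tree. The full isomorphic version of the theorem of \cite{APP} would thus require a positive answer to the following.

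\begin{question}\label{q:trees}
If $\F M$ is isomorphic to a subspace of $\ell_1$, must $\STD(M)$ be finite?
\end{question}

Our main result is that the answer is negative, even for compact spaces and for distortions arbitrarily close to 1. The example fails a weaker property as well. The \emph{separation modulus} $\SEP(M)$ is the infimum of those $\sigma$ for which every finite subset of $M$ has, for every $\Delta>0$, a random partition into sets of diameter at most $\Delta$ that separates any $x,y$ with probability at most $\sigma d(x,y)/\Delta$.

\begin{theorem}\label{t:example}
For every $\eps>0$ there is a countable compact metric space $M$ such that
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\F M$ $(1+\eps)$-embeds into $\ell_1$,
\item $\SEP(M)=\STD(M)=\infty$,
\item $\F M$ is not isomorphic to $\ell_1$, nor to any complemented subspace of an $L_1$ space.
\end{enumerate}
\end{theorem}

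In particular, the stochastic tree distortion of a finite metric space cannot be bounded in terms of an upper bound $D>1$ for the $\ell_1$-distortion of its free space. For comparison, Aliaga and Medina \cite{AM} recently constructed a space of infinite Nagata dimension whose free space is isomorphic to $\ell_1$; as they point out, their space does embed stochastically into trees.

The proof of Theorem \ref{t:example} rests on a chain of random partitions of a finite cube. Each partition reveals enough about a point to estimate any given function that is Lipschitz with respect to the preceding partition, and this produces the embedding into $\ell_1$. At the same time all these functions are concentrated around their means, and this excludes trees.

One problem is left open. We do not know whether $\F M$ embeds into some $\ell_1(\Gamma)$, with any distortion, whenever it embeds into an $L_1$ space and $M$ is complete and purely 1-unrectifiable but not proper.

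\subsection{Preliminaries}

Scalars are real. We identify finitely supported elements of $\F M$ with finitely supported measures $\mu$ of total mass zero, and put $\norm\mu_1=\sum_x|\mu(\{x\})|$. The norm of a linear map $S$ on $\F M$ equals the Lipschitz constant of $S\circ\delta$. We will use the following known results.

\begin{fact}\label{f:ultra}
Ultraproducts of $L_1$ spaces are $L_1$ spaces \cite{Heinrich}. Hence $\F M$ $D$-embeds into an $L_1$ space as soon as $\F A$ $(D+\eps)$-embeds into one for all finite $A\subset M$ and $\eps>0$. For separable $M$ the target may be taken to be $L_1=L_1[0,1]$.
\end{fact}

\begin{fact}\label{f:dual}
A complete space $M$ is purely 1-unrectifiable if and only if $\F M$ has the Schur property. If such a space is proper, then $\F M$ is isometric to the dual of the little Lipschitz space $\lip_0(M)$ \cite{AGPP}. For proper $M$, the space $\lip_0(M)$ $(1+\eps)$-embeds into $c_0$ for all $\eps>0$ \cite[Lemma 3.9]{Dalet}; the compact case is due to Kalton \cite{Kalton}.
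\end{fact}

\begin{fact}[Grothendieck, see \cite{DJT}]\label{f:GT}
If $U$ is an operator from an $L_1$ space into a Hilbert space, then every finite family $(v_i)$ satisfies
$\sum_i\norm{Uv_i}\leq K_G\norm U\sup_{\norm\phi\leq1}\sum_i|\phi(v_i)|$.
\end{fact}

\begin{fact}[McDiarmid \cite{McD}]\label{f:McD}
If a function $\varphi$ of $n$ independent variables changes by at most $c$ when one variable is changed, then $\PP(|\varphi-\EE\varphi|>u)\leq2\exp(-2u^2/(nc^2))$.
\end{fact}

Finally, $\SEP(M)\leq2\STD(M)$ (cf.\ \cite{AM}). Indeed, cut a rooted tree at the heights in a uniformly random translate of $\frac\Delta2\ZZ$. The pieces have diameter at most $\Delta$, and a segment of length $l$ is cut with probability at most $2l/\Delta$.

\section{From embeddings into \texorpdfstring{$L_1$}{L1} to embeddings into \texorpdfstring{$\ell_1$}{l1}}

\subsection{Negligible subsets of trees}

As in \cite{APP}, the idea is to move the branching points into a negligible set. We move all of them at once, which makes separability unnecessary.

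\begin{proposition}\label{p:tree}
If $M$ is a complete negligible subset of an $\RR$-tree and $0<\eps\leq1$, then $\F M$ $(1+\eps)$-embeds into some $\ell_1(\Gamma)$.
\end{proposition}

\begin{proof}
Let $T$ be the union of the segments $[0,x]$, $x\in M$, and put
$$
K=M\cup\bigcup_{k\in\ZZ}\{u\in T: d(0,u)\in\eps2^k\ZZ,\ d(u,M)\leq2^{k+2}\}.
$$
For $x\in M$, the set $(K\setminus M)\cap[0,x]$ is countable and accumulates only at points of $M$. So $K\cap[0,x]$ is closed and null. Moreover, every $u\in T$ has a point $u'\in K\cap[0,u]$ with $d(u,u')\leq\eps d(u,M)$. For $u\in M$ take $u'=u$. If $2^k\leq d(u,M)<2^{k+1}$, take the last point of $[0,u]$ whose height is in $\eps2^k\ZZ$.

Let $\Gamma$ be the set of segments $[a,b]$, with $a\in[0,b)$, that meet $K$ exactly in their endpoints. Define
$$
S\delta(x)=\sum_{[a,b]\in\Gamma,\ [a,b]\subset[0,x]}d(a,b)\,e_{[a,b]}\in\ell_1(\Gamma).
$$
Extend a given 1-Lipschitz $f\in\Lip_0(M)$ to a 1-Lipschitz function on $T$. Then $f(x)$ is the sum of $f(b)-f(a)$ over the same segments. Hence $\norm{S\mu}\geq\norm\mu$ for finitely supported $\mu$.

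For $x,y\in M$ write $[0,x]\cap[0,y]=[0,u]$. The coordinates inside $[0,u']$ cancel in $S\delta(x)-S\delta(y)$, so its norm is at most $d(x,y)+2d(u,u')$. Since $2d(u,M)\leq d(x,y)$, we get $\norm S\leq1+\eps$.
\end{proof}

\subsection{Proper spaces}

Here we prove a statement about Banach spaces. Its closest predecessor is due to Godefroy, Kalton and Li \cite{GKL}. They showed that a subspace of $L_1$ with the approximation property, whose ball is compact and locally convex in measure, embeds almost isometrically into $\ell_1$. We use the blocking technique of \cite{JZ,KW}, and need no approximation property.

\begin{proposition}\label{p:c0}
Let $Y$ be a closed subspace of $c_0$. If $Y^*$ $D$-embeds into $L_1$, then it $(D+\eps)$-embeds into $\ell_1$ for every $\eps>0$.
\end{proposition}

Put $Z=Y^*$, let $E\colon Z\to L_1$ be the given embedding, and let $Q\colon\ell_1\to Z$ be the restriction map. By the Hahn--Banach theorem, each $z\in Z$ has a preimage of the same norm. Let $Z_k$ be the span of $Qe_1,\ldots,Qe_k$. Let $Z^k$ be the set of all $Qu$ such that $u$ vanishes on the first $k$ coordinates and $\norm{Qu}=\norm u$.

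\begin{lemma}\label{l:tail}
For every finite-dimensional $F\subset Z$ and $0<\eta<1$ there are $k\in\NN$ and $U\colon Z\to L_1$ such that $\norm U\leq D$, $\norm{U|_F}\leq\eta$ and $\norm{Uz}\geq(1-\eta)\norm z$ for $z\in Z^k$.
\end{lemma}

\begin{proof}
On the probability space $[0,1]^N\times\{-1,1\}^N$ put
$$
Uz(s,\xi)=\frac1N\sum_{i=1}^N\xi_i\,(Ez)(s_i).
$$
Then $\norm U\leq D$, and by the law of large numbers we can fix $N$ with $\norm{U|_F}\leq\eta$. Suppose that for every $k$ there is a unit vector $z_k\in Z^k$ with $\norm{Uz_k}<1-\eta$.

Choose $a\in(0,1)$ with $\theta=(1-\eta)(1-a)^{1-N}<1$. The set $B_k=\{|Ez_k|>D/a\}$ has measure at most $a$. Averaging over the signs, and integrating over the event that exactly one $s_i$ lies in $B_k$, gives
$$
\norm{Uz_k}\geq(1-a)^{N-1}\int_{B_k}|Ez_k|.
$$
So $Ez_k$ is the sum of a function of norm at most $\theta$ and a function bounded by $D/a$. Any $n$ of the vectors $z_k$ therefore satisfy
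\begin{equation}\label{e:signs}
\EE\Big\|\sum\pm z_k\Big\|\leq\theta n+D\sqrt n/a .
\end{equation}

On the other hand, $\norm{z+z_k}\to\norm z+1$ for every $z\in Z$. To see this, lift $z+z_k$ to $u_k\in\ell_1$ of the same norm, and consider any subsequence along which $u_k$ has a weak$^*$ limit $u$. As $(z_k)$ is weak$^*$ null, $Qu=z$, and
$$
\norm{u_k}=\norm u+\norm{u_k-u}+o(1)\geq\norm z+1+o(1).
$$
We can thus select inductively $n$ of the $z_k$ whose signed sums all have norm at least $n-1$. For large $n$ this contradicts \eqref{e:signs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:c0}]
Fix an integer $L>4D+3$ and numbers $0<\eta_j\leq1/L$, for $j>-L$, with $\sum_j\eta_j\leq1$. Put $k_j=0$ and $U_j=E$ for $j\leq0$. We construct integers $0<k_1<k_2<\ldots$ and weak$^*$ continuous finite rank operators $S_j\colon Z\to\ell_1$, $j>-L$, such that
\begin{itemize}
\item $\norm{S_j}\leq D(1+1/L)$,
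\item $\norm{S_jQe_i}\leq\eta_j$ unless $k_{j-1}<i\leq k_{j+L+1}$,
\item $\norm{S_jz}\geq(1-2/L)\norm z$ for $z\in Z^{k_j}\cap Z_{k_{j+L}}$.
\end{itemize}
At step $n\geq1$, apply Lemma \ref{l:tail} to $Z_{k_{n-1}}$ and $\eta_n$ to obtain $U_n$ and $k_n>k_{n-1}$. If $n\geq2$, increase $k_n$ so that $\norm{S_{n-L-1}Qe_i}\leq\eta_{n-L-1}$ for $i>k_n$. This is possible because $(Qe_i)$ is weak$^*$ null. Now let $j=n-L$. Compose $U_j$ with a conditional expectation onto a finite algebra, chosen so that the restriction to $Z_{k_n}$ changes by at most $1/L$ in norm. The result takes values in an isometric copy of some $\ell_1^m$. By local reflexivity, it agrees on $Z_{k_n}$ with a weak$^*$ continuous operator $S_j\colon Z\to\ell_1^m$ of norm at most $D(1+1/L)$. The three properties follow.

Let $z=Qu$ with $\norm z=\norm u=1$, and let $a_n$ be the norm of the restriction of $u$ to $(k_{n-1},k_n]$. By the triangle inequality, $Q$ preserves the norm of every restriction of $u$. Hence
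\begin{align*}
\norm{S_jz}&\leq D(1+1/L)\sum_{n=j}^{j+L+1}a_n+\eta_j,\\
\norm{S_jz}&\geq(1-2/L)\sum_{n=j+1}^{j+L}a_n-2D(a_j+a_{j+L+1})-\eta_j .
\end{align*}
Summing over $j$ gives
$$
L-4D-3\leq\sum_j\norm{S_jz}\leq D(1+1/L)(L+2)+1 .
$$
For large $L$, a multiple of $z\mapsto(S_jz)_j$ is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:distortion}]
Since $\ell_1(\Gamma)$ has the Schur property, (i) implies (ii) by Facts \ref{f:ultra} and \ref{f:dual}. Assume (ii). By Fact \ref{f:ultra}, $\F M$ $D$-embeds into an $L_1$ space. If $D=1$, then $M$ lies in an $\RR$-tree by Godard's theorem. It is negligible because it is complete and purely 1-unrectifiable, so Proposition \ref{p:tree} applies. If $M$ is proper, then by Fact \ref{f:dual} the space $\F M$ is $(1+\eps)$-isomorphic to the dual of a subspace of $c_0$ for every $\eps>0$, and Proposition \ref{p:c0} applies.
\end{proof}

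\begin{example}\label{ex:pairs}
Let $1<D<2$ and $\theta=\min\{1,2(D-1)\}$. Let $M=\{x_n,y_n:n\in\NN\}$, where $d(x_n,y_n)=1+\theta$ and all other nonzero distances equal 1. We check that (ii) holds and (i) fails.

Let $A$ be a random set containing one point of each pair, chosen uniformly and independently. The norm
$$
N(\mu)=\tfrac12\norm\mu_1+\theta\,\EE|\mu(A)|
$$
comes from a linear map into an $L_1$ space. Testing on pairs of points gives $N(\mu)\leq(1+\theta/2)\norm\mu\leq D\norm\mu$. Conversely, let $f$ be 1-Lipschitz. If its oscillation is at most 1, then $\langle f,\mu\rangle\leq\frac12\norm\mu_1$. Otherwise we may assume that $f(y_n)=0$ and $f(x_n)=1+a$ for some $n$ and $0<a\leq\theta$. All other values then lie in $[a,1]$, so $f-\frac a2(\mathbf1_{\{x_n\}}-\mathbf1_{\{y_n\}})$ has oscillation 1. As $\frac12|\mu(\{x_n\})-\mu(\{y_n\})|\leq\EE|\mu(A)|$, we obtain $\norm\mu\leq N(\mu)$. This proves (ii).

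Now let $\varphi\colon M\to\ell_1$ be Lipschitz and non-contracting. Along a subsequence, $\varphi(x_n)\to u$ and $\varphi(y_n)\to v$ coordinatewise, while $\norm{\varphi(x_n)-u}\to b$ and $\norm{\varphi(y_n)-v}\to c$. Then
$$
1+\theta\leq b+\norm{u-v}+c=\lim_n\lim_m\norm{\varphi(x_n)-\varphi(y_m)}.
$$
So the Lipschitz constant of $\varphi$ is at least $1+\theta>D$, and (i) fails.
\end{example}

\section{Spaces that are far from trees}

We derive Theorem \ref{t:example} from the next result, whose proof occupies Section \ref{s:construction}.

\begin{theorem}\label{t:chain}
Let $J\in\NN$ and $0<\eta<1$. There are a finite set $I$ and random partitions $P_0,\ldots,P_J$ of $X=\{0,1\}^I$, defined on finite probability spaces, whose pseudometrics $\rho_t(x,y)=\PP(P_t\text{ separates }x\text{ and }y)$ have the following properties.
\begin{enumerate}[label={\upshape(\Roman*)}]
\item $\rho_0\leq\rho_1\leq\ldots\leq\rho_J$, and $\rho_0(x,y)=\sum_iw_i|x_i-y_i|$ for a probability vector $(w_i)_{i\in I}$.
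\item If $t<J$ and $f\colon X\to\RR$ is 1-Lipschitz for $\rho_t$, then there is a random function $\hat f$, constant on the cells of $P_{t+1}$, such that $\EE|\hat f(x)-f(x)|\leq\eta$ for every $x\in X$.
\item If $f$ is 1-Lipschitz for $\rho_J$, then $\EE_{x,y}|f(x)-f(y)|\leq\eta$.
\end{enumerate}
\end{theorem}

Here and below, $\EE_{x,y}$ is the average over $X\times X$. Fix integers $W\geq1$ and $J\geq3$, apply the theorem with $\eta=1/(8J^3)$, and give $X$ the metric
$$
d(x,y)=W\,\mathbf1_{x\neq y}+\sum_{t=0}^J\rho_t(x,y).
$$

\begin{lemma}\label{l:space}
The space $(X,d)$ has the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\F X$ $(1+2/W)$-embeds into $\ell_1$.
\item $\EE_{x,y}|f(x)-f(y)|\leq W+1$ for every 1-Lipschitz $f$.
\item If $\rho_0(x,y)>J^{-2}$, then $d(x,y)\geq J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As in \cite{Charikar,IT}, we record the masses of cells. The norm
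$$
N(\mu)=\frac{W+2}2\norm\mu_1+\frac12\sum_{t=1}^J\EE\sum_{C\in P_t}|\mu(C)|
$$
comes from a linear map into $\ell_1$. For $x\neq y$ we have $N(\delta(x)-\delta(y))\leq d(x,y)+2$, so $N(\mu)\leq(1+2/W)\norm\mu$.

For the lower bound, let $f$ be 1-Lipschitz and put
$$
f_k(x)=\min_{y\in X}\Big(f(y)+\sum_{t=0}^k\rho_t(x,y)\Big),\qquad -1\leq k\leq J.
$$
Then $f_{-1}$ is constant, $0\leq f-f_J\leq W$, and $g_k=f_k-f_{k-1}$ takes values in $[0,1]$. For $0\leq k<J$, the function $g_k$ is $2J$-Lipschitz for $\rho_k$ by (I). So (II) gives $\hat g_k$, constant on the cells of $P_{k+1}$, with $\EE|\hat g_k(x)-g_k(x)|\leq2J\eta$ for all $x$. After truncation, $\hat g_k$ takes values in $[0,1]$. The remainder
$$
f-\sum_{k=0}^{J-1}\EE\hat g_k=f_{-1}+(f-f_J)+g_J+\sum_{k=0}^{J-1}(g_k-\EE\hat g_k)
$$
has oscillation at most $W+1+4J^2\eta\leq W+2$. Since $\mu$ has total mass zero, it follows that $\langle f,\mu\rangle\leq N(\mu)$.

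(b) The function $f_J$ is $(J+1)$-Lipschitz for $\rho_J$. By (III), the average is at most $W+(J+1)\eta\leq W+1$.

(c) Apply (II) to $f=\rho_0(x,\cdot)$. When $P_1$ does not separate $x$ and $y$, the errors of $\hat f$ at these two points add up to at least $\rho_0(x,y)$. Thus $(1-\rho_1(x,y))\rho_0(x,y)\leq2\eta$. This gives $\rho_1(x,y)\geq1-1/J$, and $d(x,y)\geq W+J\rho_1(x,y)\geq J$.
\end{proof}

\begin{lemma}\label{l:obstruction}
We have $\SEP(X)\geq J/(8(W+1))$. If the identity of $\F X$ factors as $BA$ through an $L_1$ space, then $\norm A\norm B\geq J/(2K_G(W+1))$.
\end{lemma}

\begin{proof}
Let $P$ be a random partition into sets of diameter at most $J/2$ that separates any $x,y$ with probability at most $2\sigma d(x,y)/J$. Choose a point in each cell, and let $c(x)$ be the point chosen in the cell of $x$. The functions $\varphi_i(x)=\EE\,c(x)_i$, $i\in I$, are $2\sigma/J$-Lipschitz. By Lemma \ref{l:space}(c),
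$$
\sum_iw_i|\varphi_i(x)-x_i|\leq\EE\rho_0(c(x),x)\leq J^{-2}.
$$
Since $\EE_{x,y}\rho_0(x,y)=1/2$, Lemma \ref{l:space}(b) yields
$$
\frac14\leq\frac12-\frac2{J^2}\leq\sum_iw_i\,\EE_{x,y}|\varphi_i(x)-\varphi_i(y)|\leq\frac{2\sigma}J(W+1).
$$
This proves the first assertion.

Take the zero vector as base point and define $\Phi\colon X\to\ell_2(I)$ by $\Phi(x)=(J\sqrt{w_i}\,x_i)_i$. Then $\norm{\Phi(x)-\Phi(y)}=J\sqrt{\rho_0(x,y)}$. This is at most 1 if $\rho_0(x,y)\leq J^{-2}$, and at most $J\leq d(x,y)$ otherwise. So $\Phi$ induces an operator $\bar\Phi$ on $\F X$ of norm at most 1. Apply Fact \ref{f:GT} to $\bar\Phi B$ and the vectors $A(\delta(x)-\delta(y))$. By Lemma \ref{l:space}(b),
\[
J/2\leq\EE_{x,y}\norm{\Phi(x)-\Phi(y)}\leq K_G\norm A\norm B(W+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
Fix $W\geq2/\eps$. For $J\geq3$, let $M_J$ be the space above, rescaled to have diameter $2^{-J}$. Glue these spaces at their base points, measuring distances between different pieces through the common point. The resulting space $M$ is countable and compact, and $\F M$ is isometric to the $\ell_1$-sum of the spaces $\F{M_J}$ \cite[Chapter 3]{Weaver}. So (a) follows from Lemma \ref{l:space}. Parts (b) and (c) follow from Lemma \ref{l:obstruction}, because $\SEP(M_J)\leq\SEP(M)\leq2\STD(M)$ and each $\F{M_J}$ is 1-complemented in $\F M$.
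\end{proof}

\section{Chains of random partitions}\label{s:construction}

We first describe the idea behind Theorem \ref{t:chain}. The coordinates are arranged in successive layers and grouped into blocks of rapidly growing size. By concentration, a Lipschitz function $f$ is hardly affected by averaging over a block, unless that block takes one of a few exceptional values. Each block is recorded in several versions, which differ by permutations depending on the earlier layers. For exceptional values, these permutations leak information about the earlier layers. So either the late layers of $x$ can be averaged out of $f(x)$, or they allow us to recover the early ones. The versions are indexed by the vertices of a tree, and this keeps a change in an early layer from spreading to too many later observations.

\subsection{Construction of the views}

The permutations come from the standard first moment estimate for small subgraphs of random graphs. A family $(\tau_k)_{k\in\mathcal K}$ of permutations of a set $\Sigma$ defines a bipartite multigraph on two copies of $\Sigma$. For each $u$ and $k$, an edge with \emph{key} $k$ joins the left vertex $u$ to the right vertex $\tau_k(u)$.

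\begin{lemma}\label{l:sparse}
For all nonempty finite sets $\Sigma$ and $\mathcal K$, the permutations can be chosen so that the following holds. The edges spanned by any set of at most $|\Sigma|/(30|\mathcal K|^2)$ vertices can be oriented with all outdegrees at most 3.
\end{lemma}

\begin{proof}
Put $n=|\Sigma|$ and $K=|\mathcal K|$, and choose the permutations uniformly and independently. For $1\leq l\leq n/(30K^2)$, the probability that some $l$ vertices span at least $2l$ edges is at most
$$
\binom{2n}l\binom{Kl}{2l}\Big(\frac ln\Big)^{2l}\leq\Big(\frac{e^3K^2l}{2n}\Big)^l\leq\Big(\frac{e^3}{60}\Big)^l .
$$
These bounds sum to less than 1. So, for some choice, every nonempty vertex set of the allowed size induces a graph with a vertex of degree at most 3. Orient the edges at such a vertex away from it, delete it, and repeat.
\end{proof}

Fix positive integers $H$, $q$ and $r_1,\ldots,r_H$. Let $T_0$ be a single vertex. For $1\leq t\leq H$, obtain the tree $T_t$ by attaching a new leaf to every vertex of $T_{t-1}$. The new edges have \emph{level} $t$. An \emph{arrow} is an ordered pair $vw$ of adjacent vertices, and it has the level of its edge. There are $2^t$ arrows of level $t$. A vertex \emph{owns} the arrow $vw$ if it is closer to $v$ than to $w$. Put
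$$
K_t=\sum_{i=1}^t2^ir_i,\qquad C_t=e^{K_t}.
$$
It is essential that $C_t$ depends neither on $q$ nor on $r_{t+1},\ldots,r_H$.

The set $I$ will be linearly ordered and divided into consecutive intervals $I_1,\ldots,I_q$, called \emph{layers}. Put $X_s=\{0,1\}^{I_1\cup\ldots\cup I_s}$, so that $X_0$ is a point and $X_q=X$. Write $x_{\leq s}$ for the restriction of $x$ to the first $s$ layers. Functions on $X_s$ are also regarded as functions on $X_{s+1},\ldots,X_q$.

Each layer $s$ will carry a finite probability space $\Omega_s$ of \emph{seeds}. For $\omega\in\Omega_s$ and $0\leq t\leq H$ there will be a function $V_{t,\omega}$ on $X_s$, called a \emph{view}. Suppose that all this has been defined for the layers before $s$. We define layer $s$ in four steps.

\smallskip
\emph{Addresses and labels.} An \emph{address} of level $t\geq1$ is an $r_t$-tuple $c=(c_i)$ of elements of $\Omega_1\sqcup\ldots\sqcup\Omega_{s-1}\sqcup\{*\}$. A random address has independent entries. Each entry is drawn from $\Omega_j$ with probability $1/q$, for every $j<s$, and equals $*$ otherwise. The \emph{content} of $c$ at $z\in X_{s-1}$ is
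$$
z[c]=\big(V_{t-1,c_i}(z)\big)_{i\leq r_t},
$$
where $V_{t-1,*}$ is constant. A \emph{label} $a$ assigns to each arrow $vw$ of $T_H$ an address $a_{vw}$ of the same level. A random label consists of independent random addresses. Let $m_s$ be the number of labels.

\smallskip
\emph{Blocks.} A $0$-block is a single coordinate. For $t\geq1$, a $t$-block $g$ is an interval made of $n_g$ consecutive $(t-1)$-blocks, called its \emph{children}. The layer $I_s$ consists of one $H$-block for each label, and smaller blocks inherit the label of their $H$-block.

We create the blocks from left to right. On starting a $t$-block $g$ with $t\geq1$, let $N_g=2^l$, where $l$ is the number of coordinates created so far in all layers. Choose $n_g$ so large that
\begin{equation}\label{e:size}
2N_g\exp\Big(-\frac{2n_g}{(C_HqN_g)^2}\Big)\leq\alpha_g:=\frac1{30q(N_g+1)^{m_s+5}},
\end{equation}
and then create the children of $g$ one after another. Note that $|X_{s-1}|\leq N_g$. We write $\Sigma_g=\{0,1\}^g$, and $x_g\in\Sigma_g$ for the restriction of $x$ to $g$.

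\smallskip
\emph{Versions.} For each $t$-block $g$ with label $a$, each $p\in T_t$ and each $z\in X_{s-1}$, we define a permutation $\pi_g^{p,z}$ of $\Sigma_g$. For $t=0$ it is the identity. For $t\geq1$, let $p\in T_{t-1}$ and let $p'$ be its new leaf in $T_t$. Put
$$
\pi_g^{p,z}=\prod_{h\text{ child of }g}\pi_h^{p,z},\qquad
\pi_g^{p',z}=\tau_{k(z)}\circ\pi_g^{p,z},\qquad
k(z)=\big(z[a_{pp'}],z[a_{p'p}]\big).
$$
The product acts on each child separately. The family $(\tau_k)$ is given by Lemma \ref{l:sparse} for $\Sigma_g$ and $\mathcal K=k(X_{s-1})$, and we denote its graph by $G_{g,p}$. The \emph{version} of $x_g$ at $v\in T_t$ is $x_g^v=\pi_g^{v,x_{\leq s-1}}(x_g)$.

\smallskip
\emph{Seeds and views.} A seed $\omega=(a,\gamma)\in\Omega_s$ consists of a random label $a$ and, independently for each label $b$, a chain of blocks $\gamma_H(b)\supset\ldots\supset\gamma_0(b)$. The chain starts at the $H$-block with label $b$ and passes to a uniformly random child at each step. For $p\in T_t$, let $\Row_t(p,a)$ be the set of labels that agree with $a$ everywhere, except possibly on the arrows of $T_t$ not owned by $p$. Define
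$$
V_{t,\omega}(x)=\big(x^p_{\gamma_t(b)}\big)_{p\in T_t,\ b\in\Row_t(p,a)} .
$$
We say that $V_{t,\omega}$ \emph{reads} the blocks $\gamma_t(b)$ that occur here. This completes the construction.

\smallskip
A \emph{random seed} is drawn from $\Omega_j$, where the layer $j\in\{1,\ldots,q\}$ is uniformly random. Define
$$
d_t^s(x,y)=\PP\big(j\leq s\text{ and }V_{t,\omega}(x)\neq V_{t,\omega}(y)\big),\qquad d_t=d_t^q .
$$
Then $d_t^s$ is a pseudometric on $X_s$. The view $V_{0,\omega}$ is a single coordinate. For $p\in T_t$ we have $\Row_t(p,a)\subset\Row_{t+1}(p,a)$, and the version of a $(t+1)$-block at $p$ lists the versions of its children at $p$. Hence $V_{t+1,\omega}(x)$ determines $V_{t,\omega}(x)$, and $d_t^s\leq d_{t+1}^s$.

\subsection{Propagation of changes and concentration}

\begin{lemma}\label{l:transport}
Fix $t$. There are permutations $\theta_h^{z,z'}$ of $\Sigma_h$, for every $t$-block $h$ of every layer $j$ and all $z,z'\in X_{j-1}$, with the following property. Let $0\leq s\leq q$ and let $B$ be a set of $t$-blocks. Suppose that $x,y\in X$ satisfy
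\begin{equation}\label{e:transport}
y_h=\theta_h^{x_{\leq j-1},\,y_{\leq j-1}}(x_h)
\end{equation}
for all $t$-blocks $h\notin B$ of all layers $j>s$. Then
$$
d_t(x,y)\leq C_t\big(d_t^s(x,y)+\beta\big),
$$
where $\beta$ is the probability that a random seed $\omega$ lies in a layer after $s$ and $V_{t,\omega}$ reads a block of $B$.
\end{lemma}

\begin{proof}
Let $h$ have label $b$. For adjacent $v,w\in T_t$, the permutation $\pi_h^{w,z}(\pi_h^{v,z})^{-1}$ depends on $z$ only through $z[b_{vw}]$ and $z[b_{wv}]$. This follows from the definition by induction on $t$.

Call $p\in T_t$ \emph{stable} if $z[b_e]=z'[b_e]$ for every arrow $e$ of $T_t$ owned by $p$. If no vertex is stable, let $\theta_h^{z,z'}$ be the identity. Otherwise fix a stable $p_0$ and put $\theta_h^{z,z'}=(\pi_h^{p_0,z'})^{-1}\pi_h^{p_0,z}$. Let $p$ be any stable vertex. Each edge on the path from $p_0$ to $p$ has one arrow owned by $p_0$ and the other owned by $p$. So $\pi_h^{p,z}(\pi_h^{p_0,z})^{-1}$ does not change when $z$ is replaced by $z'$. Equivalently,
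\begin{equation}\label{e:stable}
\pi_h^{p,z'}\theta_h^{z,z'}=\pi_h^{p,z}.
\end{equation}

Now let $\omega=(a,\gamma)\in\Omega_j$ with $j>s$. Suppose that $V_{t,\omega}$ reads no block of $B$, and that $x[a_e]=y[a_e]$ for all arrows $e$ of $T_t$. A label $b\in\Row_t(p,a)$ agrees with $a$ on the arrows owned by $p$, so $p$ is stable for $\gamma_t(b)$. By \eqref{e:transport} and \eqref{e:stable}, $V_{t,\omega}(x)=V_{t,\omega}(y)$.

For an arrow $e$ of level $i\leq t$, the probability that $x[a_e]\neq y[a_e]$ is at most $r_id_{i-1}^{j-1}(x,y)\leq r_id_t^{j-1}(x,y)$. If $\beta^{(j)}$ denotes the contribution of layer $j$ to $\beta$, we conclude that
$$
d_t^j(x,y)\leq(1+K_t/q)\,d_t^{j-1}(x,y)+\beta^{(j)}.
$$
Iterating this inequality proves the lemma.
\end{proof}

Until the end of Lemma \ref{l:estimate}, fix $t<H$ and a function $f$ that is 1-Lipschitz for $d_t$. Its oscillation is at most 1. For $z\in X_s$, let $F_s(z)$ be the average of $f$ over the extensions of $z$. When $B=\varnothing$, rule \eqref{e:transport} defines, layer by layer, a bijection between the extensions of any two points $z,z'\in X_s$. Therefore
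\begin{equation}\label{e:average}
|F_s(z)-F_s(z')|\leq C_t\,d_t^s(z,z').
\end{equation}

Let $g$ be a $(t+1)$-block of layer $j$. Let $f_g^-(x)$ be the average of $f$ over the points that agree with $x$ before $g$. Let $f_g^+(x)$ be the average over those that also agree with $x$ on $g$. Put
$$
E_g^0=\big\{x_g: x\in X,\ |f_g^+(x)-f_g^-(x)|>1/(qN_g)\big\}.
$$
A given child of $g$ is read with probability at most $1/n_g$. Changing it affects no version of any other $t$-block in the first $j$ layers. By \eqref{e:average}, it changes $F_j$, and hence $f_g^+$, by at most $C_t/n_g$. Apply Fact \ref{f:McD} to the children of $g$, once for each of the $N_g$ configurations before $g$. By \eqref{e:size},
\begin{equation}\label{e:small}
|E_g^0|\leq\alpha_g|\Sigma_g|.
\end{equation}
As $g$ ranges over the $(t+1)$-blocks, the numbers $N_g$ are distinct powers of 2, so $\sum_g1/N_g\leq2$. Telescoping gives
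\begin{equation}\label{e:telescope}
|f(y)-F_s(y)|\leq2/q\quad\text{if $y_g\notin E_g^0$ for all $g$ in the layers after $s$.}
\end{equation}
Take $s=0$ and use $\sum_g\alpha_g\leq2/q$. The mean deviation of $f$ is then at most $4/q$, whence
\begin{equation}\label{e:concentration}
\EE_{x,y}|f(x)-f(y)|\leq8/q .
\end{equation}

Let $E_g$ be the union, over $z,z'\in X_{j-1}$, of the preimages of $E_g^0$ under the permutations $\prod_h\theta_h^{z,z'}$, where $h$ ranges over the children of $g$. These are the \emph{exceptional values}, and $|E_g|\leq N_g^2\alpha_g|\Sigma_g|$. Call a seed $\omega$ \emph{exceptional for $x$} if $V_{t,\omega}$ reads a child of some $g$ with $x_g\in E_g$. Let $\beta_s(x)$ be the probability that a random seed lies in a layer after $s$ and is exceptional for $x$.

\begin{lemma}\label{l:truncate}
For all $x\in X$ and $0\leq s\leq q$ we have $|f(x)-F_s(x)|\leq C_t\beta_s(x)+2/q$.
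\end{lemma}

\begin{proof}
Put $y_{\leq s}=x_{\leq s}$ and define the later layers of $y$ in order. If $x_g\notin E_g$, use \eqref{e:transport} on the children of $g$, which gives $y_g\notin E_g^0$. If $x_g\in E_g$, choose any $y_g\notin E_g^0$, as \eqref{e:small} allows. Lemma \ref{l:transport} gives $d_t(x,y)\leq C_t\beta_s(x)$, and \eqref{e:telescope} applies to $y$.
\end{proof}

\subsection{Recovering the earlier layers}

Fix $0<\eps<1$, put $\kappa=2^{-t-8}\eps$, and assume that
\begin{equation}\label{e:parameters}
(1-\eps)^{r_{t+1}}\leq\kappa^2/5,\qquad q\geq2/\eps .
\end{equation}
The last step of the next proof is the usual list size bound for direct product codes; cf.\ \cite{IJKW}.

\begin{lemma}\label{l:list}
For $\omega\in\Omega_j$ and $x\in X$ there is a set $\mathcal L_\omega(x)\subset X_{j-1}$ of at most $3/\kappa$ points, depending on $x$ only through $V_{t+1,\omega}(x)$, with the following property. If $\beta_s(x)\geq\eps/2$, then with probability at least $\kappa$ a random seed $\omega$ lies in a layer $j>s$ and some $z\in\mathcal L_\omega(x)$ satisfies $d_t^{j-1}(z,x)\leq\eps$.
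\end{lemma}

\begin{proof}
\emph{Orientations and weights.} Let $g$ be a $(t+1)$-block of layer $j$, let $p\in T_t$, and put $m=m_j$. In $G_{g,p}$, mark the left vertices $\pi_g^{p,z}(u)$ with $u\in E_g$ and $z\in X_{j-1}$. The number of keys, and hence every degree, is at most $N_g$. So the number of vertices within distance $m$ of a marked vertex is at most
$$
(N_g+1)^mN_g^3\alpha_g|\Sigma_g|\leq|\Sigma_g|/(30N_g^2).
$$
Orient the edges spanned by these vertices as in Lemma \ref{l:sparse}. Give each vertex of $G_{g,p}$ the weight $2^{-\min\{m,l\}}$, where $l\in[0,\infty]$ is its distance to the marked set. Adjacent weights differ by a factor of at most 2. None of these choices depends on $x$.

\smallskip
\emph{Guessing one content.} Let $\omega=(a,\gamma)\in\Omega_j$ and $v\in T_{t+1}$. There is exactly one edge of level $t+1$ at $v$. Write it as $\{v,\bar v\}=\{p,p'\}$ with $p\in T_t$. For $b\in\Row_t(p,a)$ put $g_b=\gamma_{t+1}(b)$. All these labels $b$ agree with $a$ on level $t+1$. Hence, in each graph $G_{g_b,p}$, the left vertex $x_{g_b}^p$ is joined to the right vertex $x_{g_b}^{p'}$ by an edge with the same key $(x[a_{pp'}],x[a_{p'p}])$. Call it the \emph{true edge}.

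The vertex $v$ guesses $x[a_{\bar vv}]$ as follows. It picks $b\in\Row_t(p,a)$ with probability proportional to the weight of $x_{g_b}^v$. It then picks a uniformly random outgoing edge at $x_{g_b}^v$, and returns the component of its key that corresponds to $\bar vv$. If there is no outgoing edge, it returns nothing.

Suppose that $\omega$ is exceptional for $x$. Then, for some $p\in T_t$, one of the vertices $x_{g_b}^p$ is marked and has weight 1. Those at distance at least $m$ from the marked set have total weight at most $m2^{-m}\leq1/2$. So, with probability at least $1/2$, the vertex $p$ picks a label whose true edge is oriented. The vertex $p'$ picks each label with at least a quarter of the probability that $p$ does. Once a label with an oriented true edge is picked, the tail of that edge selects it with probability at least $1/3$. Thus the success probabilities of $p$ and $p'$ add up to at least $1/24$.

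\smallskip
\emph{Varying the address.} Given $\omega=(a,\gamma)\in\Omega_j$, choose $v\in T_{t+1}$ uniformly and, independently, a random address $c$ of level $t+1$. Let $a'$ be the label $a$ with $a_{\bar vv}$ replaced by $c$, and let $v$ make its guess for the seed $(a',\gamma)$. For $z\in X_{j-1}$, let $\mathcal E_z$ be the event that the guess equals $z[c]$, and let $\sigma_\omega(z)$ be its probability for this fixed $\omega$.

The vertex $v$ does not own $\bar vv$, and it owns the same arrows of $T_t$ as $p$. Therefore
$$
\Row_t(p,a')\subset\Row_{t+1}(v,a).
$$
The guess uses only the versions $x_{\gamma_{t+1}(b)}^v$ with $b\in\Row_t(p,a')$. It follows that the function $\sigma_\omega$ depends on $x$ only through $V_{t+1,\omega}(x)$.

For fixed $j$ and $v$, the seed $(a',\gamma)$ has the same distribution as $\omega$. So, if $\beta_s(x)\geq\eps/2$, the previous step gives
$$
\EE\big[\mathbf1_{j>s}\,\sigma_\omega(x_{\leq j-1})\big]\geq\frac{\beta_s(x)}{24\cdot2^{t+1}}\geq2\kappa .
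$$
Hence, with probability at least $\kappa$, we have $j>s$ and $\sigma_\omega(x_{\leq j-1})\geq\kappa$.

\smallskip
\emph{The list.} Let $\mathcal L_\omega(x)$ be a maximal subset of $\{z:\sigma_\omega(z)\geq\kappa\}$ whose mutual $d_t^{j-1}$-distances exceed $\eps$, chosen by a fixed rule. By maximality, it only remains to bound its size. For distinct members $z,z'$, \eqref{e:parameters} gives
$$
\PP(\mathcal E_z\cap\mathcal E_{z'})\leq\PP(z[c]=z'[c])=\big(1-d_t^{j-1}(z,z')\big)^{r_{t+1}}\leq\kappa^2/5 .
$$
If there were $n=\lceil2/\kappa\rceil\leq3/\kappa$ distinct members, the union of their events would have probability at least $n\kappa-n^2\kappa^2/10>1$, which is impossible.
\end{proof}

\begin{lemma}\label{l:estimate}
Assume \eqref{e:parameters}. There is an integer $R=R(t,\eps)$, depending only on $t$ and $\eps$, with the following property. From $R$ independent random seeds $\omega_i$ and the views $V_{t+1,\omega_i}(x)$ one can compute a number $\hat f(x)$ such that $\EE|\hat f(x)-f(x)|\leq7C_t\eps$ for every $x\in X$.
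\end{lemma}

\begin{proof}
Choose $R'$ with $(1-\kappa)^{R'}\leq\eps$, then $R''\geq(1+3R'/\kappa)/\eps^3$, and put $R=R'+R''$. The \emph{candidates} are the point of $X_0$ and the members of the lists given by the first $R'$ seeds. There are at most $1+3R'/\kappa$ of them.

For a candidate $z\in X_s$, estimate $d_t^s(z,x)$ by the proportion of the last $R''$ seeds that lie in the first $s$ layers and satisfy $V_{t,\omega}(z)\neq V_{t,\omega}(x)$. Accept $z$ if the estimate is at most $2\eps$. The point of $X_0$ is always accepted. Take an accepted candidate $z\in X_s$ with $s$ maximal, breaking ties by a fixed rule, and put $\hat f(x)=F_s(z)$.

Fix $x$, and let $s_0$ be the least index with $\beta_{s_0}(x)\leq\eps$. We claim that, with probability at least $1-\eps$, there is a candidate $z\in X_s$ with $s\geq s_0$ and $d_t^s(z,x)\leq\eps$. If $s_0=0$, the point of $X_0$ is one. Otherwise $\beta_{s_0}(x)\geq\beta_{s_0-1}(x)-1/q\geq\eps/2$, and the claim follows from Lemma \ref{l:list} and the choice of $R'$.

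By Chebyshev's inequality, all the estimates are accurate to within $\eps$ with probability at least $1-\eps$. When both events occur, the selected candidate satisfies $s\geq s_0$ and $d_t^s(z,x)\leq3\eps$. Since $\beta_s(x)$ is non-increasing in $s$, \eqref{e:average} and Lemma \ref{l:truncate} then give
$$
|\hat f(x)-f(x)|\leq3C_t\eps+C_t\eps+2/q\leq5C_t\eps .
$$
In the remaining cases, which have probability at most $2\eps$, the error is at most 1.
\end{proof}

\subsection{Proof of Theorem \ref{t:chain}}

Put $H=J+1$ and $R_0=1$. Suppose that $0\leq t<J$ and that $r_1,\ldots,r_t$ and $R_t$ have been chosen. Then $C_t$ is determined, and we set
$$
\eps_t=\frac\eta{7C_tR_t}.
$$
Choose $r_{t+1}$ to satisfy the first condition in \eqref{e:parameters} for $\eps=\eps_t$, and put $R_{t+1}=\max\{R_t,R(t,\eps_t)\}$. Finally, put $r_H=1$ and choose $q$ larger than $8R_J/\eta$ and than every $2/\eps_t$. Carry out the construction with these parameters.

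Let $P_t$ be the partition of $X$ according to the values of $V_{t,\omega_1},\ldots,V_{t,\omega_{R_t}}$, where the $\omega_i$ are independent random seeds. Then
$$
\rho_t=1-(1-d_t)^{R_t}\leq R_td_t .
$$
Property (I) holds because $d_t$ and $R_t$ are non-decreasing in $t$ and $V_{0,\omega}$ is a single coordinate. If $f$ is 1-Lipschitz for $\rho_t$, then $f/R_t$ is 1-Lipschitz for $d_t$. For $t<J$, Lemma \ref{l:estimate} therefore gives (II), with error $7C_tR_t\eps_t=\eta$. For $t=J<H$, inequality \eqref{e:concentration} gives (III), since $8R_J/q\leq\eta$. \qed

\begin{thebibliography}{99}

\bibitem{AGPP} R. J. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka, \emph{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc. \textbf{375} (2022), 3529--3567.

\bibitem{AM} R. J. Aliaga and R. Medina, \emph{Nagata dimension, separation modulus and stochastic embeddings into trees}, arXiv:2611.15672.

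\bibitem{APP} R. J. Aliaga, C. Petitjean and A. Proch\'azka, \emph{Embeddings of Lipschitz-free spaces into $\ell_1$}, J. Funct. Anal. \textbf{280} (2021), 108916; arXiv:1909.05285.

\bibitem{Charikar} M. Charikar, \emph{Similarity estimation techniques from rounding algorithms}, Proc. 34th ACM Symposium on Theory of Computing (2002), 380--388.

\bibitem{Dalet} A. Dalet, \emph{Free spaces over some proper metric spaces}, Mediterr. J. Math. \textbf{12} (2015), 973--986. The proof of Lemma 3.9 is corrected in the arXiv version.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{Gartland} C. Gartland, \emph{Hyperbolic metric spaces and stochastic embeddings}, arXiv:2406.10986.

\bibitem{GO} C. Gartland and M. Ostrovskii, \emph{Lower estimates for $L_1$-distortion of transportation cost spaces}, arXiv:2602.14852.

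\bibitem{Godard} A. Godard, \emph{Tree metrics and their Lipschitz-free spaces}, Proc. Amer. Math. Soc. \textbf{138} (2010), 4311--4320.

\bibitem{GKL} G. Godefroy, N. J. Kalton and D. Li, \emph{On subspaces of $L^1$ which embed into $\ell_1$}, J. Reine Angew. Math. \textbf{471} (1996), 43--75.

\bibitem{Heinrich} S. Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem{IJKW} R. Impagliazzo, R. Jaiswal, V. Kabanets and A. Wigderson, \emph{Uniform direct product theorems: simplified, optimized, and derandomized}, SIAM J. Comput. \textbf{39} (2010), 1637--1665.

\bibitem{IT} P. Indyk and N. Thaper, \emph{Fast image retrieval via embeddings}, 3rd International Workshop on Statistical and Computational Theories of Vision, 2003.

\bibitem{JZ} W. B. Johnson and M. Zippin, \emph{Subspaces and quotient spaces of $(\sum G_n)_{\ell_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math. \textbf{17} (1974), 50--55.

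\bibitem{Kalton} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. \textbf{55} (2004), 171--217.

\bibitem{KW} N. J. Kalton and D. Werner, \emph{Property $(M)$, $M$-ideals, and almost isometric structure of Banach spaces}, J. Reine Angew. Math. \textbf{461} (1995), 137--178.

\bibitem{KN} S. Khot and A. Naor, \emph{Nonembeddability theorems via Fourier analysis}, Math. Ann. \textbf{334} (2006), 821--852.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

\bibitem{Weaver} N. Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
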